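\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
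\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Exponential congruences in algebraic groups]{Simultaneous insolvability of exponential congruences in algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the finite families of systems of exponential congruences, in any number of unknowns and over any number field, which are simultaneously insolvable modulo infinitely many primes. The criterion holds on every semiabelian variety, and a single good prime already forces a positive lower density. For single congruences we give an explicit modulus to check, and over the rationals we show that the problem is NP-complete. We also treat orbits of arbitrary finitely generated matrix groups: the primes in question are either finite in number or have positive lower density, and one can decide which. All results are unconditional.
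\end{abstract}

\maketitle

\section{Introduction}

Artin's primitive root conjecture predicts how often a given integer $a$ generates $\F_p^\times$. Hooley \cite{hooley} derived it from the generalized Riemann hypothesis (GRH). Its two-variable form asks how often $a^x \equiv b \pmod p$ has a solution, and this density was computed under GRH by Moree and Stevenhagen \cite{ms}. In the opposite direction, J\"arviniemi \cite{jarviniemi} obtained the following unconditional result.

\begin{theorem}[J\"arviniemi]
For integers $a_1,\ldots,a_n,b_1,\ldots,b_n$, the set of primes $p$ modulo which every congruence $a_i^x \equiv b_i$ is insolvable is either finite or of positive lower density.
\end{theorem}

His main theorem also separates the two cases by a system of linear incongruences modulo a power of two. (That system needs a correction for signs, see Remark \ref{rem:sign}.) The proof sorts the pairs $(a_i,b_i)$ into six types. It relies on each congruence being one equation in one unknown, and on $\pm1$ being the only roots of unity in $\Q$.

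Here we remove all three restrictions, and we replace the multiplicative group by an arbitrary semiabelian variety. This covers the systems $\prod_j a_{hj}^{x_j} \equiv b_h$, $1 \le h \le d$, of Schinzel \cite{schinzel}. We then drop commutativity and treat congruences $\gamma v \equiv w$ in which $\gamma$ runs over a finitely generated matrix group.

The closest earlier results are of three kinds. First, J\"arviniemi and Perucca \cite{jp} (see also \cite{jps}) describe under GRH the joint distribution of the indices of finitely generated subgroups of $K^\times$ modulo primes. For single congruences this yields the existence of the density, and its positivity when the set is infinite. Proofs of the hypothesis they need have recently been announced (see \cite{erh}); we do not use them. Indices do not determine whether a system is solvable, so these results do not reach systems.

Second, the case $n=1$ is the problem of detecting linear dependence by reduction maps. Schinzel \cite{schinzel} found an insolvable system which is solvable modulo almost all primes, and Jossen and Perucca \cite{jossen-perucca} found one on an abelian variety. Jossen \cite{jossen-detect} approached the problem through $1$-motives.

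Third, Pink \cite{pink} for abelian varieties and Perucca \cite{perucca1,perucca2} for their products with tori determined the possible $\ell$-parts of the reductions of a point. For these groups, our passage from a torsion point to a positive proportion of primes is essentially theirs. For other semiabelian varieties we use Jossen's theorem \cite{jossen} on Mumford--Tate groups, which Nguyen-Dang \cite{nguyen} has proposed as a framework for questions on orders of reductions.

We will see that the congruences may be replaced by linear congruences modulo $1$. Multiplicative dependence is replaced by integral dependence of certain polynomials, and only dependent congruences cause obstructions.

Section \ref{sec:elementary} sets up the linear congruences and Section \ref{sec:results} states the results. Sections \ref{sec:notation} and \ref{sec:kummer} contain preliminaries, and the remaining sections contain the proofs.

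\section{Solvability of exponential congruences}\label{sec:elementary}

Let $K \subset \C$ be a number field and $G$ a semiabelian variety over $K$, written additively. Given $a_{ij}, b_i \in G(K)$, consider the congruences
\begin{equation}\label{eq:cong}
x_1a_{i1} + \cdots + x_ka_{ik} \equiv b_i \pmod{\fp}, \qquad 1 \le i \le n,
\end{equation}
each in its own integer unknowns. For $G = \Gm^d$ each of them is a system of $d$ exponential congruences. Congruences on different groups are included by taking a product. Let $\Gamma_i$ be the group generated by $a_{i1},\ldots,a_{ik}$.

A prime $\fp$ of $K$ is \emph{good} if, over its local ring, $G$ extends to an extension of an abelian scheme by a torus and all $a_{ij}, b_i$ extend to sections. For $\Gm^d$ this means that all coordinates are units at $\fp$. All but finitely many primes are good.

By the Chinese remainder theorem, an equation $\sum_j x_ja_j = b$ in a torsion abelian group is solvable if and only if its $\ell$-primary part is solvable for every prime $\ell$. We call $\ell$ a \emph{witness} if the $\ell$-primary part is insolvable.

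Collect all the $a_{ij}$ and $b_i$ into one point $P$ of $\bG = G^{n(k+1)}$. Identify the kernel of the exponential map of $G(\C)$ with $\Z^d$, so that the torsion subgroup of $G$ is $(\Q/\Z)^d$. The corresponding kernel for $\bG$ is $\Omega = (\Z^d)^{n(k+1)}$. We attach to $P$ a polynomial map
$$\Phi : \Q^s \to \Omega_\Q = \Omega \otimes \Q.$$

\emph{The split case.} Suppose that $G$ is the product of a torus and an abelian variety. Let $B$ be the identity component of the Zariski closure of $\Z P$. Since $B$ is divisible, we can write $P = \tau + Q$ with $\tau$ torsion and $Q \in B$. Pick $\omega \in \Omega_\Q$ with $\exp \omega = \tau$, put $\Omega(B) = \Omega \cap \Lie B(\C)$, and let $\Phi$ be any affine map with image $\omega + \Omega(B)_\Q$. The values of $\Phi$ modulo $\Omega$ are thus the torsion points of $P + B$.

For $G = \Gm^d$ one writes every coordinate of $P$ as
\begin{equation}\label{eq:factor}
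c = \zeta_w^{e_0(c)} q_1^{e_1(c)} \cdots q_s^{e_s(c)},
\end{equation}
where $\zeta_w = \exp(2\pi\sqrt{-1}/w)$ and $q_1,\ldots,q_s$ are multiplicatively independent. The corresponding coordinate of $\Phi(y)$ is then $e_0(c)/w + e_1(c)y_1 + \cdots + e_s(c)y_s$.

\emph{The non-split case.} For any other $G$, fix $z$ with $\exp z = P$. Let $V = \Omega_\Q \oplus \Q\be$ be the mixed Hodge structure of the $1$-motive $[\Z \to \bG]$, $1 \mapsto P$, where $\be$ is the class given by $z$ \cite[\S10]{deligne}. Its weight filtration has $W_0 = V$ and $W_{-1} = \Omega_\Q$, while $W_{-2}$ is spanned by the periods of the maximal torus and $W_{-3}=0$. Let $\fh$ be the Lie algebra of its Mumford--Tate group, and put
$$\Theta = \{\theta \in \fh : \theta \text{ acts as } j \text{ on } W_j/W_{j-1} \text{ for all } j\}.$$
The Mumford--Tate group maps onto that of the associated graded structure, which contains the weight cocharacter. So $\Theta$ is non-empty. It is an affine space under the Lie algebra $\fu$ of those elements of $\fh$ which send each $W_j$ into $W_{j-1}$. Every $\theta \in \Theta$ satisfies $\theta(\theta+1)(\theta+2) = 0$, and its kernel is spanned by
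$$\tfrac12(\theta+1)(\theta+2)\be = \be - v(\theta), \qquad v(\theta) \in \Omega_\Q.$$
We let $\Phi$ be the map $v$, written in affine coordinates on $\Theta$. Its degree is at most two.

In both cases, let $\alpha_{ij}, \beta_i : \Q^s \to \Q^d$ be the components of $\Phi$ corresponding to $a_{ij}, b_i$. We compare \eqref{eq:cong} with the linear congruences
\begin{equation}\label{eq:lin}
x_1\alpha_{i1}(y) + \cdots + x_k\alpha_{ik}(y) \equiv \beta_i(y) \pmod{\Z^d}, \qquad 1 \le i \le n.
\end{equation}
Let $U_{i,\ell}$ be the set of $y \in \Q_\ell^s$ for which the $i$th of these is insolvable modulo $\Z_\ell^d$. This set is open, as $\Phi$ is locally constant modulo $\Omega \otimes \Z_\ell$.

\begin{lemma}\label{lem:approx}
Let $I \subset \{1,\ldots,n\}$. There is $y \in \Q^s$ making \eqref{eq:lin} insolvable for all $i \in I$ if and only if there are primes $\ell_i$ and points $y_\ell \in \Q_\ell^s$ with $y_{\ell_i} \in U_{i,\ell_i}$ for all $i \in I$.
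\end{lemma}

\begin{proof}
A rational $y$ lies in $U_{i,\ell}$ exactly when $\ell$ is a witness for the $i$th congruence. Now use weak approximation.
\end{proof}

\begin{definition}
Let $u = (u_1,\ldots,u_d)$ be indeterminates. The $i$th congruence is \emph{dependent} if the polynomial $u \cdot \beta_i(y)$ is integral over the ring
$$R_i = \Q[u_1,\ldots,u_d,\ u\cdot\alpha_{i1}(y),\ldots,u\cdot\alpha_{ik}(y)] \subset \Q[u,y].$$
In that case we fix an equation of integral dependence, write its coefficients as polynomials in the listed generators, and let $D_i$ be a common denominator of the rational numbers appearing. Otherwise the congruence is \emph{irrational}.
\end{definition}

\begin{lemma}\label{lem:integral}
If the $i$th congruence is dependent, then $U_{i,\ell}$ is empty for all $\ell \nmid D_i$. If it is irrational, then $U_{i,\ell}$ is non-empty for infinitely many $\ell$.
\end{lemma}

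\begin{proof}
Let $g_1,\ldots,g_m$ be the listed generators of $R_i$ and let $f = u\cdot\beta_i(y)$. The lattice $\Z_\ell^d + \sum_j \Z_\ell\alpha_{ij}(y)$ equals its double dual. Hence $U_{i,\ell}$ is non-empty if and only if there is a point of $\Q_\ell^{d+s}$ at which all $g_j$ are integral and $f$ is not. The first claim follows.

Suppose that $f$ is not integral over $R_i$. Then $f \notin R_i[1/f]$, so $1/f$ is not a unit of this ring. The spectrum of the ring is the closure of the image of the map $(g_1,\ldots,g_m,1/f)$, so this closure has an algebraic point with last coordinate zero. Approach that point along a curve in the image, lift the curve to the source, and expand in a local parameter $t$. We obtain $\xi \in \overline{\Q}((t))^{d+s}$ such that $f(\xi)$ has a pole and no $g_j(\xi)$ does.

This remains true if $\xi$ is truncated at a high order, so we may assume that $\xi$ consists of Laurent polynomials over a number field $E$. Let $\ell$ split completely in $E$, and be so large that all non-zero coefficients of $f(\xi)$ and the $g_j(\xi)$ are units above $\ell$. Embedding $E$ in $\Q_\ell$ and putting $t = \ell$ gives the required point.
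\end{proof}

For $G = \Gm$ the terminology agrees with that of \cite{jarviniemi}.

\begin{lemma}\label{lem:gm}
Let $G = \Gm$. If $b_i$ has finite order $m_i$ modulo $\Gamma_i$, then the $i$th congruence is dependent and one may take $D_i = m_i$. Otherwise it is irrational.
\end{lemma}

\begin{proof}
In the first case $m_i\beta_i$ is an integer combination of $1$ and the $\alpha_{ij}$. In the second case there is $y \in \Q^s$ at which the linear parts of all $\alpha_{ij}$ vanish and that of $\beta_i$ does not. Then $y/\ell \in U_{i,\ell}$ for all large $\ell$.
\end{proof}

For systems one needs equations of higher degree. Take $2^{x_1}3^{x_2} \equiv 1$, $2^{x_2}3^{x_3} \equiv 2$, which is essentially Schinzel's example. The point $(1,2)$ has infinite order modulo the group generated by $(2,1), (3,2), (1,3)$. However, $f = u_2y_1$ satisfies
$$f^2 - (u_1y_2 + u_2y_1)f + (u_1y_1)(u_2y_2) = 0,$$
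so this system is dependent, with denominator $1$.

\section{Results}\label{sec:results}

Our main result characterizes simultaneous insolvability on every semiabelian variety.

\begin{theorem}\label{thm:main}
Let $G$ be a semiabelian variety over a number field $K$, and let $S$ be the set of good primes modulo which all the congruences \eqref{eq:cong} are insolvable. The following are equivalent.
\begin{itemize}
\item[(i)] $S$ is non-empty.
\item[(ii)] $S$ is infinite.
\item[(iii)] For every finite extension $L/K$, the primes of $S$ which split completely in $L$ have positive lower density.
\item[(iv)] For some $y \in \Q^s$, all the linear congruences \eqref{eq:lin} are insolvable.
\item[(v)] For some $y \in \Q^s$, the congruence \eqref{eq:lin} is insolvable for every dependent $i$.
\end{itemize}
There is an algorithm which, given $\Phi$, decides whether these conditions hold. If no congruence is irrational, then $S$ has a natural density.
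\end{theorem}

The next corollary extends the result of \cite{jarviniemi} on positive integers. For $G = \Gm^d$, its connectedness assumption says that the coordinates of the $a_i$ and $b_i$ generate a torsion-free group.

\begin{corollary}
Let $G$ be split and let $a_i, b_i \in G(K)$ satisfy $b_i \notin \Z a_i$ for $1 \le i \le n$. If the Zariski closure of $\Z P$ is connected, then the primes modulo which all the congruences $xa_i \equiv b_i$ are insolvable have positive lower density.
\end{corollary}

\begin{proof}
We may take $\Phi$ linear. If $\beta_i(y) \notin \Q\alpha_i(y)$ for some rational $y$, then $y/\ell \in U_{i,\ell}$ for all large $\ell$, and the congruence is irrational. For dependent $i$ we therefore have $\beta_i(y) \in \Q\alpha_i(y)$ for all $y$. This forces $\beta_i = c_i\alpha_i$ for a constant $c_i$, which we take to be $0$ if $\alpha_i = 0$.

If $c_i$ were an integer, the same relation would hold between the two projections $B \to G$, giving $b_i = c_ia_i$. So $\alpha_i \ne 0$, and the denominator of $c_i$ has a prime factor $\ell_i$. Choose $y$ outside the kernels of these $\alpha_i$, and divide it by a high power of $\prod \ell_i$. Then $(c_i - x)\alpha_i(y) \notin \Z_{\ell_i}^d$ for all $x \in \Z$, so (v) holds.
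\end{proof}

For single congruences, in any number of unknowns, one explicit modulus suffices.

\begin{theorem}\label{thm:explicit}
Let $G = \Gm$ and write the coefficients as in \eqref{eq:factor}. Let $I$ be the set of $i$ for which $b_i$ has finite order $m_i$ modulo $\Gamma_i$. Let $\delta_\ell$ be the largest $\ell$-adic valuation of a non-zero minor of the matrix whose rows are $(w,0,\ldots,0)$ and the vectors $(e_0(c),\ldots,e_s(c))$. Put
$$N = \prod_{\ell \,\mid\, \prod_{i \in I} m_i} \ell^{(s+1)(\delta_\ell+1)}, \qquad L_c(Y) = Ne_0(c) + w\sum_{j=1}^s e_j(c)Y_j.$$
Then $S$ is infinite if and only if there is $Y \in \{1,\ldots,N\}^s$ such that
$$\gcd\big(wN, L_{a_{i1}}(Y),\ldots,L_{a_{ik}}(Y)\big) \nmid L_{b_i}(Y) \quad \text{for all } i \in I.$$
\end{theorem}

It is observed in \cite{jarviniemi} that the incongruences there reduce to linear algebra when the modulus is $2$, and that nothing so simple seems available for larger moduli. The next result explains this. The hard instances already have modulus $4$.

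\begin{theorem}\label{thm:np}
For $K = \Q$ and $G = \Gm$, with the coefficients written in binary, deciding whether $S$ is infinite is NP-complete. It remains so for congruences $a_i^x \equiv b_i$ with integers $a_i, b_i$.
\end{theorem}

Our last theorem concerns groups which need not be commutative.

\begin{theorem}\label{thm:linear}
For $1 \le i \le n$, let $H_i$ be a linear algebraic group over $K$ acting on a $K$-variety $X_i$, let $\Gamma_i \subset H_i(K)$ be finitely generated, and let $v_i, w_i \in X_i(K)$. Let $S$ be the set of primes of $K$ for which all the congruences
$$\gamma v_i \equiv w_i \pmod{\fp}, \qquad \gamma \in \Gamma_i,$$
are insolvable. Then either $S$ is finite, or the rational primes lying below $S$ have positive lower density. There is an algorithm which decides which case holds.
\end{theorem}

Here $S$ is defined up to finitely many primes. The theorem includes the matrix congruences $A^x \equiv B$ and $A^xv \equiv w$. It also includes membership in a finitely generated matrix group modulo $p$, although membership itself is undecidable in $\GL_4(\Z)$ \cite{mihailova}. One has to count rational primes: over $\Q(\sqrt{-1})$, the congruence $x \equiv \sqrt{-1}$ with $x \in \Z \subset \Ga$ is insolvable exactly at the inert primes.

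\begin{remark}\label{rem:sign}
The constant terms of $\Phi$ matter even over $\Q$. For $4^x \equiv -1$, $4^x \equiv 2$ and $4^x \equiv -2$, condition (iv) asks that $2y$ have odd denominator while $y$ and $y + \frac12$ have even denominators. This is impossible. Directly, the group $\langle -1,2\rangle/\langle 4\rangle \cong (\Z/2\Z)^2$ becomes cyclic modulo any odd prime, so one of the three congruences is solvable. The homogeneous system in the main theorem of \cite{jarviniemi}, read literally, is here $x_1 \not\equiv 0 \pmod 2$ and misses this obstruction.
\end{remark}

\begin{remark}
The recipe of the split case can give the wrong answer for other groups. Let $E$ be an elliptic curve with complex multiplication, and let $G$ be an extension of $E$ by $\Gm$ with non-torsion class $q$. Let $R \in G$ be a Ribet point \cite{jr}, whose image $R'$ in $E$ is the image of $q$ under an isogeny. Then $\Z R$ is Zariski dense in $G$, and modulo almost every prime $mq \equiv 0$ implies $m^2R \equiv 0$ \cite[\S\S2--3]{be}.

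Let $\ell$ be a prime not dividing the degree of the isogeny. Consider $xR' \equiv t$ for all non-zero $t \in E[\ell]$, together with $x\ell R \equiv R$. Insolvability of the former says that the order of $q$ modulo $\fp$ is prime to $\ell$, and insolvability of the latter says that the order of $R$ is not. So $S$ is finite. Yet all the equations become insolvable if $R$ is replaced by the torsion point $\zeta_\ell \in \Gm$.
\end{remark}

\begin{remark}
The dichotomy is not expected to extend from semiabelian and linear groups to all algebraic groups. Let $E$ be the curve $y^2 + y = x^3 - x$ and let $R = (0,0)$. For $p > 37$, the congruence $x(R,1) \equiv (0,1)$ on $E \times \Ga$ is insolvable exactly when $p$ divides the order of $R$ modulo $p$, that is, when $\#E(\F_p) = p$. These primes have density zero \cite{serre}, and the Lang--Trotter conjecture \cite{lt} predicts infinitely many of them.
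\end{remark}

We do not prove that the natural density exists in Theorem \ref{thm:linear}, or in Theorem \ref{thm:main} when irrational congruences are present.

\section{Notation and conventions}\label{sec:notation}

The letters $p$ and $\ell$ denote rational primes, and $v_\ell$ is the $\ell$-adic valuation. We write $k_\fp$ for the residue field of $\fp$ and $\Gal_K$ for $\Gal(\overline{\Q}/K)$. A \emph{Frobenius element} at $\fp$ is an element of $\Gal_K$ which fixes a place $\fP$ above $\fp$ and acts on its residue field as the $\#k_\fp$th power map. No assumption on ramification is made. A bar denotes reduction modulo $\fP$.

At a good prime, multiplication by $m$ on the model of $G$ is finite, and it is \'etale if $\fp \nmid m$. Hence the $m$th division points of an integral point $c$ can be reduced. If $\fp \nmid m$, reduction maps them bijectively onto the $m$th division points of $\bar c$.

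We use the Chebotarev density theorem in the following form, obtained by approximating an open set by finite unions of cosets.

\begin{theorem}[Chebotarev]
If $\mathcal U \subset \Gal_K$ is open, then the primes with a Frobenius element in $\mathcal U$ have lower density at least the Haar measure of $\mathcal U$.
\end{theorem}

\section{Background on Kummer extensions}\label{sec:kummer}

We first put the split case into the notation of the non-split case. Choose $z = \omega + z'$, where $z' \in \Lie B(\C)$ is a logarithm of $Q$, and let $V = \Omega_\Q \oplus \Q\be$ with its weight filtration as before. Let $\Theta$ consist of the endomorphisms of $V$ which equal $-1$ on $\Omega$ and send $\be$ to $-v$ for some $v \in \omega + \Omega(B)_\Q$. Let $\fu$ consist of those which kill $\Omega$ and send $\be$ into $\Omega(B)_\Q$.

In both cases we write $V_\ell$, $\Theta_\ell$, $\fu_\ell$ for the extensions of scalars to $\Q_\ell$. The kernel of $\theta \in \Theta_\ell$ is spanned by a vector $\be - v(\theta)$, and $v(\Theta_\ell) = \Phi(\Q_\ell^s)$.

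\begin{lemma}\label{lem:transitive}
The group $\exp \fu_\ell$ acts transitively on $\Theta_\ell$ by conjugation.
\end{lemma}

\begin{proof}
Let $\theta, \theta' \in \Theta_\ell$. The operator $\operatorname{ad}\theta'$ is diagonalizable on $\fu_\ell$, with eigenvalues in $\{-1,-2\}$. Write $\theta - \theta' = X_1 + X_2$ with $[\theta',X_j] = -jX_j$. Then $[X_1,X_2] = 0$, so for $X = X_1 + X_2/2$ we have $\exp(X)\theta'\exp(-X) = \theta' + [X,\theta'] = \theta$.
\end{proof}

Identify $\Omega \otimes \Q_\ell$ with the group of sequences $(t_m)_{m \ge 0}$ in $\bG[\ell^\infty]$ satisfying $\ell t_{m+1} = t_m$. Reduction modulo $\Omega \otimes \Z_\ell$ sends a sequence to $t_0$. Put $P_m = \exp(z/\ell^m)$. The Galois action on $\Omega \otimes \Q_\ell$ extends to a representation $\rho_\ell$ on $V_\ell$ by
$$\rho_\ell(\sigma)\be = \be + c(\sigma), \qquad c(\sigma) = (\sigma P_m - P_m)_{m \ge 0}.$$
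This is the $\ell$-adic realization of the $1$-motive.

Call $\sigma \in \Gal_K$ \emph{$\ell$-regular} if $\sigma - 1$ is invertible on $\Omega \otimes \Q_\ell$, and in that case put
$$\lambda_\ell(\sigma) = (\sigma - 1)^{-1}c(\sigma).$$
This is the unique vector $v \in \Omega\otimes\Q_\ell$ such that $\rho_\ell(\sigma)$ fixes $\be - v$. The $\ell$-regular elements form an open set, on which $\lambda_\ell$ is locally constant modulo $\Omega \otimes \Z_\ell$. The next lemma is standard (compare \cite{pink}).

\begin{lemma}\label{lem:frob}
Let $F$ be a Frobenius element at a good prime $\fp \nmid \ell$. For all $m \ge 1$ the element $F^m$ is $\ell$-regular, and $\lambda_\ell(F^m) = \lambda_\ell(F)$. The torsion point $\lambda_\ell(F) \bmod \Omega \otimes \Z_\ell$ reduces to the $\ell$-primary part of $\bar P$.
\end{lemma}

\begin{proof}
By Weil's theorem, the eigenvalues of $F$ on the graded piece of weight $-j$ have absolute value $(\#k_\fp)^{j/2}$. This gives regularity, and the equality follows from the uniqueness above. Let $t_m \in \bG[\ell^\infty]$ reduce to the $\ell$-primary part of $\bar P_m$, so that $\ell t_{m+1} = t_m$. The $\ell$-power torsion points $Ft_m - t_m$ and $FP_m - P_m$ have the same reduction, hence are equal. Thus $\lambda_\ell(F) = (t_m)_{m \ge 0}$.
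\end{proof}

\begin{proposition}[Ribet, Bertrand, Jossen]\label{prop:kummer}
For every prime $\ell$ the following hold.
\begin{itemize}
\item[(a)] An open subgroup of $\Gal_K$, acting by conjugation through $\rho_\ell$, preserves $\Theta_\ell$.
\item[(b)] The group $\rho_\ell(\Gal_K)$ contains a neighbourhood of $1$ in $\exp \fu_\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
In the split case, for $\sigma$ fixing $\tau$ we have $\rho_\ell(\sigma)(\be - \omega) = \be - \omega + c'(\sigma)$, where $c'(\sigma) \in \Omega(B) \otimes \Z_\ell$ is the cocycle of $Q$. This gives (a). The group $\Z Q$ is Zariski dense in $B$. By the Kummer theory of Ribet \cite{ribet} and Bertrand \cite{bertrand}, $c'$ therefore maps the absolute Galois group of $K(\tau,\bG[\ell^\infty])$ onto an open subgroup of $\Omega(B) \otimes \Z_\ell$. This is (b).

In the non-split case, the main theorem of \cite{jossen} states that the Lie algebra of $\rho_\ell(\Gal_K)$ is contained in $\fh \otimes \Q_\ell$, and that its subalgebra of elements lowering the weight filtration equals $\fu_\ell$. These two statements give (a) and (b).
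\end{proof}

For the algorithm in Theorem \ref{thm:linear} we need an effective result on the multiplicative group.

\begin{proposition}[{\cite[Proposition 3.1]{jp}}]\label{prop:effective}
Let $L$ be a number field and $\Lambda \subset L^\times$ a finitely generated group of rank $s$. One can compute $N_0$ such that
$[L(\zeta_\infty,\Lambda^{1/N_0t}) : L(\zeta_\infty,\Lambda^{1/N_0})] = t^s$ for all $t \ge 1$.
\end{proposition}

\section{Necessity of the conditions of Theorem \ref{thm:main}}\label{sec:necessity}

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(v) are clear. In this section we prove (i)$\Rightarrow$(iv). A witness at $\fp$ may equal the residue characteristic, so we first move to another prime.

\begin{lemma}\label{lem:move}
Let $\ell$ be a witness for the $i$th congruence \eqref{eq:cong} at a good prime $\fp$, and let $F$ be a Frobenius element at $\fp$. Then $\ell$ is a witness for it at every good prime $\fq \nmid \ell$ with a Frobenius element sufficiently close to $F$.
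\end{lemma}

\begin{proof}
Let $m$ be a power of $\ell$ which kills the $\ell$-primary part of $G(k_\fp)$, and let
$$Z = \{R \in G(\overline{\Q}) : mR \in b_i + \Gamma_i\}.$$
If $F$ fixed some $R \in Z$, then $\bar R \in G(k_\fp)$ and $m\bar R$ would have trivial $\ell$-primary part. This is impossible, as $\ell$ is a witness. All points of $Z$ are defined over one finite extension, so elements close to $F$ have no fixed point in $Z$ either.

Suppose that $\ell$ is not a witness at $\fq$. Then some $c \in b_i + \Gamma_i$ has reduction of order prime to $\ell$, so $\bar c$ has an $m$th division point in $G(k_\fq)$. This lifts to a unique $R$ with $mR = c$. By uniqueness the Frobenius element at $\fq$ fixes $R \in Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $F$ be a Frobenius element at a good prime not dividing $\ell$. Then some power $\rho_\ell(F^m)$, $m \ge 1$, preserves $\Theta_\ell$ and commutes with an element $\theta$ of it. Moreover, $\lambda_\ell(F) = v(\theta) \in \Phi(\Q_\ell^s)$.
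\end{lemma}

\begin{proof}
By Proposition \ref{prop:kummer}(a), some $F^m$ acts on the affine space $\Theta_\ell$. The linear part of this action is conjugation on $\fu_\ell$. It does not have the eigenvalue $1$, because $\fu_\ell$ lowers the weight filtration and the eigenvalues of $F^m$ on different graded pieces have different absolute values. Hence there is a fixed point $\theta$. Now $\rho_\ell(F^m)$ preserves $\ker\theta$, so it fixes $\be - v(\theta)$. Lemma \ref{lem:frob} gives $\lambda_\ell(F) = v(\theta)$.
\end{proof}

\begin{proposition}\label{prop:necessity}
Let $I \subset \{1,\ldots,n\}$. Suppose that at some good prime the congruences \eqref{eq:cong} with $i \in I$ have witnesses $\ell_i$. Then there are $y_\ell \in \Q_\ell^s$ with $y_{\ell_i} \in U_{i,\ell_i}$ for all $i \in I$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:move} and Chebotarev's theorem, the $\ell_i$ are also witnesses at a good prime dividing none of them. Let $F$ be a Frobenius element there. For each $\ell$ among the $\ell_i$, write $\lambda_\ell(F) = \Phi(y_\ell)$ by Lemma \ref{lem:fixed}. Then $y_{\ell_i} \in U_{i,\ell_i}$ by Lemma \ref{lem:frob}.
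\end{proof}

Together with Lemma \ref{lem:approx} this proves (i)$\Rightarrow$(iv).

\section{Sufficiency of the conditions of Theorem \ref{thm:main}}\label{sec:sufficiency}

We prove (v)$\Rightarrow$(iii). The idea is to conjugate a Frobenius element by an element of $\exp\fu_\ell$, so that $\lambda_\ell$ takes a prescribed value. The conjugate need not come from the Galois group, but a high power of it does.

Assume (v). By Lemma \ref{lem:approx} there are primes $\ell_i$ and points $y_\ell$ with $y_{\ell_i} \in U_{i,\ell_i}$ for all dependent $i$. By Lemma \ref{lem:integral} we can give each irrational congruence a new prime $\ell_i$ of its own, with a point $y_{\ell_i} \in U_{i,\ell_i}$. Let $\mathcal L = \{\ell_1,\ldots,\ell_n\}$, and let $F$ be a Frobenius element at a good prime dividing no $\ell \in \mathcal L$.

Fix $\ell \in \mathcal L$, and choose $\theta \in \Theta_\ell$ with $v(\theta) = \Phi(y_\ell)$. Put $g_t = \rho_\ell(F^{t!})$, so that $g_t \to 1$ as $t \to \infty$. By Lemma \ref{lem:fixed} there is $\theta' \in \Theta_\ell$ such that, for all large $t$, the element $g_t$ commutes with $\theta'$ and normalizes $\fu_\ell$. By Lemma \ref{lem:transitive} we have $\theta = \eta\theta'\eta^{-1}$ for some $\eta \in \exp\fu_\ell$. Define
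$$h_{\ell,t} = \eta g_t\eta^{-1}.$$
For large $t$ this element commutes with $\theta$, so it fixes $\be - \Phi(y_\ell)$. Like $g_t$, it does not have the eigenvalue $1$ on $\Omega \otimes \Q_\ell$. Furthermore,
$$h_{\ell,t}\,g_t^{-1} = \eta\,(g_t\eta^{-1}g_t^{-1})$$
lies in $\exp\fu_\ell$ and tends to $1$. By Proposition \ref{prop:kummer}(b), $h_{\ell,t} \in \rho_\ell(\Gal_K)$ for all large $t$. Also $h_{\ell,t} \to 1$.

We now combine the primes of $\mathcal L$. Enlarge $L$ so that it is Galois over $K$ and $\rho_\ell(\Gal_L)$ is a pro-$\ell$ group for each $\ell \in \mathcal L$. A closed subgroup of a product of pro-$\ell$ groups, for distinct $\ell$, is the product of its projections. Hence the image of $\Gal_L$ is open in $\prod_{\ell \in \mathcal L}\rho_\ell(\Gal_K)$. For large $t$ there is therefore $\sigma \in \Gal_L$ with $\rho_\ell(\sigma) = h_{\ell,t}$ for all $\ell \in \mathcal L$. This $\sigma$ is $\ell$-regular, and $\lambda_\ell(\sigma) = \Phi(y_\ell)$.

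On a neighbourhood of $\sigma$ in $\Gal_L$ we have $\lambda_\ell \equiv \Phi(y_\ell)$ modulo $\Omega \otimes \Z_\ell$ for all $\ell \in \mathcal L$. The primes with a Frobenius element in this neighbourhood have positive lower density. All but finitely many of them split completely in $L$ and, by Lemma \ref{lem:frob}, have $\ell_i$ as a witness for the $i$th congruence for every $i$. This proves (iii).

\emph{The algorithm.} A Gr\"obner basis computation decides which congruences are dependent and finds the $D_i$. By Lemmas \ref{lem:approx} and \ref{lem:integral}, condition (v) holds if and only if one can choose primes $\ell_i \mid D_i$, for the dependent $i$, such that each set $\bigcap_{i : \ell_i = \ell} U_{i,\ell}$ is non-empty. There are finitely many choices. In the definition of $U_{i,\ell}$ the unknowns may range over $\Z_\ell$, so non-emptiness is a first-order statement about the valued field $\Q_\ell$. Such statements are decidable \cite{ak}.

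\emph{The density.} Suppose that all congruences are dependent, and let $D = \prod D_i$. By Proposition \ref{prop:necessity} and Lemma \ref{lem:integral}, every witness at every good prime divides $D$. So for $\fp \nmid D$, membership in $S$ is determined by the classes $\lambda_\ell(F) \bmod \Omega\otimes\Z_\ell$ with $\ell \mid D$. Accordingly, the elements of $\Gal_K$ which are $\ell$-regular for all $\ell \mid D$ fall into two disjoint open sets. By Chebotarev's theorem their measures bound the lower densities of $S$ and of its complement from below.

These measures add up to $1$. Indeed, the determinant of $\sigma - 1$ on $\Omega\otimes\Q_\ell$ is an analytic function on the $\ell$-adic Lie group $\rho_\ell(\Gal_K)$. It is non-zero on a dense set of Frobenius elements, so its zero set has measure zero. This completes the proof of Theorem \ref{thm:main}.

\section{Proofs of Theorems \ref{thm:explicit} and \ref{thm:np}}

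\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Lemma \ref{lem:gm}, the stated condition is (v) with $y = Y/N$. So it is sufficient. For necessity, note that a witness for $i \in I$ divides $m_i$, and that $U_{i,\ell}$ is invariant under translation by $\Z_\ell^s$. By the Chinese remainder theorem it is enough to prove the following, where $\delta = \delta_\ell$: if $I' \subset I$ and $\bigcap_{i \in I'}U_{i,\ell}$ is non-empty, then it contains a point with $v_\ell(y_j) \ge -(s+1)(\delta+1)$ for all $j$.

For $t = (t_0,\ldots,t_s) \in \Q_\ell^{s+1}$ put $\varphi_0(t) = wt_0$ and $\varphi_c(t) = \sum_{j=0}^s e_j(c)t_j$. If $t_0 \ne 0$, the point $y = (t_1,\ldots,t_s)/\varphi_0(t)$ lies in $U_{i,\ell}$ exactly when
\begin{equation}\label{eq:val}
v_\ell(\varphi_{b_i}(t)) < \min\big\{v_\ell(\varphi_0(t)), v_\ell(\varphi_{a_{i1}}(t)),\ldots,v_\ell(\varphi_{a_{ik}}(t))\big\}.
\end{equation}
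Let $\mathcal F$ consist of $\varphi_0$, the non-zero forms $\varphi_c$, and the coordinates $t_1,\ldots,t_s$. The conditions \eqref{eq:val} for $i \in I'$ are open, so they have a solution at which no form in $\mathcal F$ vanishes. Among such solutions choose $t$ with the least \emph{spread}, by which we mean the difference between the largest and smallest of the $v_\ell(\varphi(t))$, $\varphi \in \mathcal F$.

Choose a basis $\mu_0,\ldots,\mu_s$ from $\mathcal F$ successively, so that $r_h = v_\ell(\mu_h(t))$ is as large as possible subject to $\mu_h \notin \langle\mu_0,\ldots,\mu_{h-1}\rangle$. Then $r_0 \ge \cdots \ge r_s$. The \emph{level} of $\varphi \in \mathcal F$ is the least $h$ with $\varphi \in \langle\mu_0,\ldots,\mu_h\rangle$. The determinant of the basis is, up to sign, a minor of the matrix in the theorem. By Cramer's rule the coordinates of $\varphi$ in the basis have valuation at least $-\delta$. Hence a form of level $h$ satisfies
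$$r_h - \delta \le v_\ell(\varphi(t)) \le r_h.$$

Suppose that $r_{h-1} - r_h \ge \delta + 2$ for some $h$. Define $t'$ by $\mu_j(t') = \mu_j(t)/\ell$ for $j < h$ and $\mu_j(t') = \mu_j(t)$ for $j \ge h$. The valuation of a form of level less than $h$ drops by one and stays above $r_h$. The value of any other form changes by an amount of valuation at least $r_{h-1} - 1 - \delta > r_h$, so its valuation is unchanged. Thus $t'$ still satisfies \eqref{eq:val} and has smaller spread, a contradiction.

The spread is therefore at most $s(\delta+1) + \delta$. As $y_j = t_j/\varphi_0(t)$, the claim follows.
\end{proof}

General linear constraints on $p$-adic valuations are known to be decidable in NP \cite{ghw}. In our case the bound just proved is enough.

\begin{proof}[Proof of Theorem \ref{thm:np}]
Take $w = 2$, and let the $q_j$ be the primes occurring in the coefficients. Each $m_i$ divides a non-zero minor of the matrix in Theorem \ref{thm:explicit}. By Hadamard's inequality, $\log N$ is thus polynomially bounded in the length of the input. The factorizations of the coefficients, together with the vector $y = Y/N$, form a certificate from which (v) can be checked in polynomial time. So the problem is in NP.

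For hardness we reduce from $4$-colourability, which is NP-complete \cite{gj}. Given a graph on $\{1,\ldots,s\}$, let $q_1,\ldots,q_s$ be the first $s$ primes. Take the congruence $(q_j^4)^x \equiv -1$ for each vertex $j$, and $(q_j^2q_h^6)^x \equiv q_jq_h^3$ for each edge $\{j,h\}$ with $j < h$.

The linear congruence for a vertex is insolvable exactly when $4y_j$ has odd denominator. The one for an edge is insolvable exactly when $y_j + 3y_h$ has even denominator. Given the vertex conditions, this says that $4y_j \not\equiv 4y_h$ modulo $4\Z_2$. So (iv) holds if and only if the graph is $4$-colourable.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}

The idea is that the reduction of a matrix group contains everything outside a torus. This turns each congruence into systems on a split torus, whose exponents now involve $p$. We use the following form of strong approximation.

\begin{theorem}[Nori {\cite[\S5]{nori}}]\label{thm:nori}
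Let $\Gamma \subset \GL_m(\Q)$ be finitely generated, with Zariski closure $H$. For all large $p$, the reduction of $\Gamma$ contains every element of order $p$ of $H(\F_p)$.
\end{theorem}

\emph{Step 1: simplifying the groups.} Enlarging $K$ does not affect solvability, so assume that $K/\Q$ is Galois. Consider one congruence $\gamma v \equiv w$, $\gamma \in \Gamma$. View $\Gamma$ inside the Weil restriction to $\Q$ of the given group, and let $H$ be its Zariski closure there. Thus $H$ is defined over $\Q$ and $H_K$ acts on the variety.

If $\Gamma = \bigcup_c \Gamma'\gamma_c$ with $\Gamma'$ of finite index, we may replace the congruence by the finitely many congruences $\gamma(\gamma_cv) \equiv w$, $\gamma \in \Gamma'$. So we may assume that $H$ is connected.

Let $H_u$ be its unipotent radical. Let $T$ be the connected centre of a Levi subgroup, and $H_{sc}$ the simply connected cover of the derived group of that Levi subgroup. We have a central isogeny
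$$\widetilde H = H_u \rtimes (H_{sc} \times T) \to H,$$
say with kernel $Z$. The cokernel of $\widetilde H(\Q) \to H(\Q)$ embeds in $H^1(\Q,Z)$, an abelian group killed by $|Z|$. Hence the finite index subgroup $[\Gamma,\Gamma]\Gamma^{|Z|}$ lies in the image of $\widetilde H(\Q)$. Lifts of its generators generate a Zariski dense subgroup of $\widetilde H$. We may therefore assume that $H = \widetilde H$.

Let $\pr : H \to T$ be the projection, and let $a_1,\ldots,a_k$ generate $\pr(\Gamma)$. For large $p$, the group of $\F_p$-points of $H_u \rtimes H_{sc}$ is generated by elements of order $p$ \cite[\S12]{steinberg}. By Theorem \ref{thm:nori}, for $h \in H(\F_p)$ we then have
\begin{equation}\label{eq:nori}
h \in \bar\Gamma \iff \pr(h) \in \langle \bar a_1,\ldots,\bar a_k\rangle.
\end{equation}

\emph{Step 2: passing to tori.} Let $Y = \{h \in H_K : hv = w\}$ and let $J$ be the stabilizer of $v$. For $\sigma \in \Gal_\Q$ put $Y_\sigma = \bigcap_t \sigma^tY$ and $J_\sigma = \bigcap_t \sigma^tJ$. These depend only on $\sigma|_K$, and $Y_\sigma$ is empty or a left coset of $J_\sigma$. Let $T_\sigma$ be the largest torus quotient of the identity component $J_\sigma^0$. The kernel of $J_\sigma^0 \to T_\sigma$ is connected.

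Choose a finite Galois extension $L/\Q$ containing $K$ which splits $T$ and all $T_\sigma$, and over which every geometric component of every $Y_\sigma$ has a point. We take the same $L$ for all the congruences, and put $f = [L:\Q]$. We identify the tori over $L$ with powers of $\Gm$, written additively.

Fix $\sigma \in \Gal(L/\Q)$. Let $\fP$ be a prime of $L$ with Frobenius $\sigma$, above a large prime $p$, and let $\Fr$ denote the Frobenius map of $H(\overline{\F}_p)$. A point of $H(\F_p)$ lies in $\bar Y$ if and only if it lies in $\bar Y_\sigma$. It then lies in the reduction of a $\sigma$-stable component $h_0J_\sigma^0$, where $h_0 \in H(L)$ is chosen once for each component.

For such a component let $r \in T_\sigma(L)$ be the image of $h_0^{-1}\sigma(h_0)$, and let $b = \pr(h_0)$. The map $T_\sigma \to T$ induced by $\pr$ is given by an integer matrix $E$. On $T_\sigma(\overline{\F}_p)$ the map $\Fr$ acts as $pM$, where $M$ is the matrix of $\sigma$ on the cocharacters. In particular $M^f = 1$.

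If $\bar h_0j$ is fixed by $\Fr$, where $j \in J_\sigma^0(\overline{\F}_p)$, then the image $\xi$ of $j$ in $T_\sigma$ satisfies $\xi = \bar r + pM\xi$. Conversely, given such a $\xi$, the points $\bar h_0j$ with $j$ above $\xi$ form a $\Fr$-stable coset of a connected group. This coset has a fixed point by Lang's theorem. In view of \eqref{eq:nori}, the component meets $\bar\Gamma$ if and only if the system
\begin{equation}\label{eq:twisted}
(1 - pM)\xi = \bar r, \qquad x_1\bar a_1 + \cdots + x_k\bar a_k - E\xi = \bar b
\end{equation}
has a solution with $x \in \Z^k$ and $\xi \in T_\sigma(\overline{\F}_p)$.

Collecting all components for all congruences, we obtain for each $\sigma$ a finite list $\Sigma_\sigma$ of such systems, with $M, E, r, a_j, b$ independent of $\fP$. For large $p$, the prime $\fP \cap K$ lies in $S$ exactly when every system in $\Sigma_\sigma$ is insolvable.

\emph{Step 3: the criterion.} Let $P$ be the point of a power of $\Gm$ over $L$ formed by all coordinates of all the $r, a_j, b$, and define $\lambda_\ell$ as in Section \ref{sec:kummer}. Let $\chi_\ell$ be the $\ell$-adic cyclotomic character. For $g \in \Gal_\Q$ we have $g^f \in \Gal_L$.

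Suppose that $\chi_\ell(g)^f \ne 1$. In a system from $\Sigma_{g|_L}$, replace $p$ by $\chi_\ell(g)$, and replace $\bar r, \bar a_j, \bar b$ by the corresponding coordinates of $\lambda_\ell(g^f)$ in $\Q_\ell/\Z_\ell$. We say that the system \emph{fails at $(g,\ell)$} if the result has no solution with $x \in \Z^k$ and with the coordinates of $\xi$ in $\Q_\ell/\Z_\ell$. If $g$ is a Frobenius element at a large prime $p \ne \ell$, then by Lemma \ref{lem:frob} this means that the $\ell$-primary part of \eqref{eq:twisted} is insolvable.

Failure at $(g,\ell)$ is an open condition on $g$. Indeed, $\lambda_\ell(g^f)$ is locally constant modulo the lattice. Also $1 - \chi_\ell(g)M$ divides $1 - \chi_\ell(g)^f$, so the order of any solution $\xi$ is locally bounded in $g$. Locally, therefore, $\chi_\ell(g)$ matters only modulo a fixed power of $\ell$.

Consider the following condition.
\begin{itemize}
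\item[$(*)$] There is $g \in \Gal_\Q$ such that each system in $\Sigma_{g|_L}$ fails at $(g,\ell)$ for some $\ell$.
\end{itemize}
If $S$ is infinite, then $(*)$ holds with $g$ a Frobenius element over $\Q$ at a place above a large prime of $S$. Here we use that $\overline{\F}_p^\times$ has no $p$-torsion. If $(*)$ holds, then it holds on a neighbourhood of $g$ with the same finitely many primes $\ell$. By Chebotarev's theorem, the rational primes below $S$ then have positive lower density. This proves the dichotomy.

\emph{Step 4: the algorithm.} The lists $\Sigma_\sigma$ can be computed. For Zariski closures see \cite{djk}, and for unipotent radicals, Levi subgroups, tori and root data see \cite{degraaf}. The simply connected cover can be found by running through all isogenies and inspecting root data. We do not need to know how large $p$ must be in Steps 1 and 2, since it only remains to decide $(*)$.

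Let $\Lambda \subset L^\times$ be generated by the conjugates of the coordinates of $P$, and put
$$\mathbb T = \{z \in \C : \exp(2\pi\sqrt{-1}\,z) \in \Lambda\}.$$
This is a free abelian group of finite rank with $\mathbb T/\Z = \Lambda$. A basis can be computed from the multiplicative relations in $\Lambda$. The maps $z \mapsto \exp(2\pi\sqrt{-1}\,z/m)$ identify $\mathbb T/m\mathbb T$ with $\Lambda^{1/m}/\Lambda$, and so define a representation $\rho$ of $\Gal_\Q$ on $\mathbb T \otimes \hat\Z$.

The element $\rho(g)$ acts on the submodule $\hat\Z$ by the cyclotomic character, and on the quotient $\Lambda\otimes\hat\Z$ through $g|_L$. For $g \in \Gal_L$, the difference $\rho(g)z - z \in \hat\Z$ is the Kummer cocycle. Hence the coordinates of $\lambda_\ell(g^f)$ are the quotients
$$\frac{\rho(g)^fz - z}{\chi_\ell(g)^f - 1},$$
computed in $\Q_\ell$, for fixed elements $z \in \mathbb T$. So failure at $(g,\ell)$ is a first-order condition on the $\ell$-adic component of the matrix $\rho(g)$, given by a formula independent of $\ell$.

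We next describe the image of $\rho$. Take $N_0$ from Proposition \ref{prop:effective}, and let $N_1$ be the conductor of the largest subfield of $L(\Lambda^{1/N_0})$ which is abelian over $\Q$. By the proposition, every homomorphism $\Lambda \to N_0\hat\Z$ is the Kummer cocycle of an element of $\Gal_{L(\zeta_\infty)}$. Every unit of $\hat\Z$ congruent to $1$ modulo $N_1$ is the cyclotomic character of an element fixing $L(\Lambda^{1/N_0})$, whose cocycle has values in $N_0\hat\Z$. Put $m_0 = N_0N_1|\Lambda_{\mathrm{tors}}|$. It follows that $\rho(\Gal_L)$ contains every automorphism which preserves $\hat\Z$, is trivial on the quotient, and is congruent to $1$ modulo $m_0$.

Now fix an element of the finite group $\Gal(L(\Lambda^{1/m_0})/\Q)$, with restriction $\sigma$ to $L$. As $g$ runs over its lifts, $\rho(g)$ runs over all automorphisms which preserve $\hat\Z$, induce $\sigma$ on the quotient, and have a given reduction modulo $m_0$. This set is a product $\prod_\ell C_\ell$, where $C_\ell$ is defined by a formula independent of $\ell$.

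For $\Sigma' \subset \Sigma_\sigma$, let $\mathcal L(\Sigma')$ be the set of primes $\ell$ such that some element of $C_\ell$ makes all systems in $\Sigma'$ fail. It is the set of $\ell$ for which one fixed sentence holds in the valued field $\Q_\ell$. By Ax \cite{ax}, one can decide whether a sentence holds in $\Q_\ell$ for all $\ell$, and whether it holds for all but finitely many $\ell$. Hence one can decide whether $\mathcal L(\Sigma')$ is finite, and list it if it is.

Finally, $(*)$ holds if and only if, for some element of $\Gal(L(\Lambda^{1/m_0})/\Q)$, the list $\Sigma_\sigma$ has a partition into sets $\Sigma'$ for which the sets $\mathcal L(\Sigma')$ have distinct representatives. This is a finite check, and the proof is complete.

\begin{thebibliography}{99}

\bibitem{erh} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint (2026), arXiv:2612.21460.

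\bibitem{ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. 88 (1968), 239--271.

\bibitem{ak} J. Ax and S. Kochen, \emph{Diophantine problems over local fields II}, Amer. J. Math. 87 (1965), 631--648.

\bibitem{bertrand} D. Bertrand, \emph{Galois representations and transcendental numbers}, in: New advances in transcendence theory, Cambridge Univ. Press, 1988, 37--55.

\bibitem{be} D. Bertrand and B. Edixhoven, \emph{Pink's conjecture on unlikely intersections and families of semi-abelian varieties}, J. \'Ec. polytech. Math. 7 (2020), 711--742.

\bibitem{deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem{djk} H. Derksen, E. Jeandel and P. Koiran, \emph{Quantum automata and algebraic groups}, J. Symbolic Comput. 39 (2005), 357--371.

\bibitem{gj} M. R. Garey and D. S. Johnson, \emph{Computers and intractability}, Freeman, 1979.

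\bibitem{degraaf} W. A. de Graaf, \emph{Computation with linear algebraic groups}, CRC Press, 2017.

\bibitem{ghw} F. Gu\'epin, C. Haase and J. Worrell, \emph{On the existential theories of B\"uchi arithmetic and linear $p$-adic fields}, Proc. LICS 2019.

\bibitem{hooley} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. 225 (1967), 209--220.

\bibitem{jr} O. Jacquinot and K. A. Ribet, \emph{Deficient points on extensions of abelian varieties by $\mathbb G_m$}, J. Number Theory 25 (1987), 133--151.

\bibitem{jarviniemi} O. J\"arviniemi, \emph{Simultaneous insolvability of exponential congruences}, J. Number Theory (2022), doi:10.1016/j.jnt.2021.12.007. We refer to the text of arXiv:1912.02526.

\bibitem{jp} O. J\"arviniemi and A. Perucca, \emph{Unified treatment of Artin-type problems}, Res. Number Theory 9 (2023), arXiv:2202.11329.

\bibitem{jps} O. J\"arviniemi, A. Perucca and P. Sgobba, \emph{Unified treatment of Artin-type problems II}, arXiv:2211.15614.

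\bibitem{jossen-detect} P. Jossen, \emph{Detecting linear dependence on an abelian variety via reduction maps}, Comment. Math. Helv. 88 (2013), 323--352.

\bibitem{jossen} P. Jossen, \emph{On the Mumford--Tate conjecture for $1$-motives}, Invent. Math. 195 (2014), 393--439.

\bibitem{jossen-perucca} P. Jossen and A. Perucca, \emph{A counterexample to the local-global principle of linear dependence for abelian varieties}, C. R. Math. Acad. Sci. Paris 348 (2010), 9--10.

\bibitem{lt} S. Lang and H. Trotter, \emph{Frobenius distributions in $\mathrm{GL}_2$-extensions}, Lecture Notes in Math. 504, Springer, 1976.

\bibitem{mihailova} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.

\bibitem{ms} P. Moree and P. Stevenhagen, \emph{A two-variable Artin conjecture}, J. Number Theory 85 (2000), 291--304.

\bibitem{nguyen} K.-H. Nguyen-Dang, \emph{Ribet points, geometric divisibility sequence and order of reductions on semiabelian varieties}, preprint (2026), arXiv:2608.19742.

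\bibitem{nori} M. V. Nori, \emph{On subgroups of $\mathrm{GL}_n(\mathbb F_p)$}, Invent. Math. 88 (1987), 257--275.

\bibitem{perucca1} A. Perucca, \emph{Prescribing valuations of the order of a point in the reductions of abelian varieties and tori}, J. Number Theory 129 (2009), 469--476.

\bibitem{perucca2} A. Perucca, \emph{On the reduction of points on abelian varieties and tori}, Int. Math. Res. Not. (2011), 293--308.

\bibitem{pink} R. Pink, \emph{On the order of the reduction of a point on an abelian variety}, Math. Ann. 330 (2004), 275--291.

\bibitem{ribet} K. A. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. 46 (1979), 745--761.

\bibitem{schinzel} A. Schinzel, \emph{On power residues and exponential congruences}, Acta Arith. 27 (1975), 397--420.

\bibitem{serre} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

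\bibitem{steinberg} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\end{thebibliography}

\end{document}
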